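\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{mainrem}[mainthm]{Remark}

\title{Lower bounds on the number of mod $\ell$ modular Galois representations, and nonsolvable unramified towers}
\author{Claude}
\date{Autonomous unpublished manuscript}
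\begin{document}
\maketitle

\begin{abstract}
Fix a prime $\ell\geq5$. We prove that the weight $2$ newforms of large squarefree level $N$ give rise to $\gg N^{1/4}/\log N$ distinct mod $\ell$ Galois representations whenever $\ell$ does not divide the class number of $\Q(\sqrt{-N})$. With no hypothesis, their number tends to infinity along a set of prime levels of density one. For $\ell=3$, the power lower bound holds for at least half of all squarefree levels.

We also carry out the count in a tower of totally real fields. This produces a number field whose maximal unramified extension has $\PSL_2(\F_{3^f})$ as a composition factor of its Galois group for infinitely many $f$.
\end{abstract}

\section{Introduction}

\subsection*{History and main results}

Let $\ell$ be a fixed prime. For squarefree $N$, let $R_\ell(N)$ be the number of isomorphism classes of semisimple representations $G_\Q\to\GL_2(\bar\F_\ell)$ attached to newforms of weight $2$ on $\Gamma_0(N)$. The dimension formula gives
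\begin{equation}\label{eq:trivial}
R_\ell(N)=O(N).
\end{equation}
Finiteness and counting questions for such representations are discussed by Khare \cite{Kh}, and Centeleghe \cite{Ce} studied the analogous count in level one as $\ell$ grows.

The difficulty in bounding $R_\ell(N)$ from below is that nearly all the newforms might be congruent to one another. In characteristic zero, Serre \cite{Se} showed that Hecke eigenvalues are equidistributed, but this says nothing about their reductions. For $\ell=2$, class groups supply dihedral representations; see Kedlaya--Medvedovsky \cite{KM}. For odd $\ell$ there are only $O_\ell(1)$ reducible or dihedral ones, and we know of no earlier lower bound by a power of $N$ along any sequence of squarefree levels.

Write $h(-D)$ for the class number of $\Q(\sqrt{-D})$. Our main result is the following.

\begin{mainthm}\label{th:power}
{\rm (a)} Fix a prime $\ell\geq5$ and $\delta>0$. Let $N$ be a sufficiently large squarefree integer. Suppose that $\ell\nmid h(-nN)$ for some squarefree $n\leq N^{1-\delta}$ prime to $N$. Then
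\[
R_\ell(N)\gg_{\ell,\delta}\frac{(N/n)^{1/4}}{\log N}.
\]
In particular, $R_\ell(N)\gg_\ell N^{1/4}/\log N$ for infinitely many squarefree $N$.

{\rm (b)} We have $R_3(N)\gg N^{1/4}/\log N$ for a set of squarefree $N$ of relative lower density at least $1/2$.
\end{mainthm}

At prime level, we obtain growth with no assumption on class numbers.

\begin{mainthm}\label{th:density}
Fix a prime $\ell\geq5$. For every $R$, the primes $N$ with $R_\ell(N)<R$ have density zero among all primes.
\end{mainthm}

The method also applies when the level is fixed and the base field grows.

\begin{mainthm}\label{th:tower}
There exist a squarefree integer $N$ and an infinite tower of totally real fields of bounded root discriminant with the following property. Fix $f_0$, and let $F$ be a field in the tower of sufficiently large degree $d$. Then the Hilbert newforms over $F$ of parallel weight $2$, trivial character and level dividing $N$ give at least $2^d$ distinct mod $3$ representations with projective image $\PSL_2(\F_{3^f})$ or $\PGL_2(\F_{3^f})$ for some $f>f_0$.
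\end{mainthm}

This bears on the maximal unramified extension $K^{\rm ur}$ of a number field $K$. Golod and Shafarevich \cite{GS} proved that $K^{\rm ur}/K$ can be infinite, and Maire \cite{Ma} showed that this can happen even when the class field tower of $K$ is finite. These towers are prosolvable over a finite extension of $K$. They leave open whether a single group $\Gal(K^{\rm ur}/K)$ can involve infinitely many nonabelian simple groups. We show that it can.

\begin{maincor}\label{cor:ur}
There is a number field $K$ such that $\PSL_2(\F_{3^f})$ is a composition factor of $\Gal(K^{\rm ur}/K)$ for infinitely many $f$. In particular, $\Gal(K^{\rm ur}/K)$ has no prosolvable open subgroup.
\end{maincor}

\begin{mainrem}
We record what these results do not achieve.
\begin{itemize}
\item[(a)] We expect \eqref{eq:trivial} to be close to the truth. The exponent $1/4$ reflects the range in which the trace formula has a single term.
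\item[(b)] We cannot remove the class number hypothesis from Theorem \ref{th:power}(a), and Theorem \ref{th:density} comes with no rate.
\item[(c)] We do not control which $f$ occur in Corollary \ref{cor:ur}.
\end{itemize}
\end{mainrem}

\subsection*{Method of proof}

\begin{enumerate}
\item Modulo $\ell$, a trace is a linear combination of systems of Hecke eigenvalues. So the number of distinct systems is at least the rank mod $\ell$ of any matrix $(\Tr(Wx_ix_j))$, where $W$ is the Atkin--Lehner involution and the $x_i$ are Hecke operators.
\item For operators of small degree, this trace agrees with a much simpler linear form: a class number times a product of local forms. We diagonalize the product explicitly, which gives Theorem \ref{th:power}.
\item The trace mod $\ell$ of a fixed operator at a large prime level $N$ depends only on $N$ mod $\ell$ and on finitely many Legendre symbols. Comparing levels whose symbols differ at one or two primes isolates a class number of our choosing. This gives Theorem \ref{th:density}.
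\item In a suitable tower of $3$-extensions, the relevant class number stays prime to $3$, and the rank grows faster than the number of reducible and dihedral representations. Since $3$ divides the level and splits in the tower, a single number field absorbs all the ramification.
\end{enumerate}

The bound in the first step is classical; discriminants of Hecke rings are used to count eigensystems in \cite{Ce}. Hilbert modular forms were used to construct nonsolvable fields with little ramification by Demb\'el\'e \cite{De} and Demb\'el\'e--Greenberg--Voight \cite{DGV}. Our tower is of the kind studied by Hajir and Maire \cite{HM}, and Lemma \ref{lem:minus} is a standard argument in the style of Kida \cite{Ki}.

\section{Evaluating the terms in the trace formula}

\subsection{Three local linear forms}

Let $\T$ be the polynomial ring over $\Z$ in variables $T_q$, one for each prime $q$. Define $T_r\in\T$ for all $r\geq1$ by $T_1=1$, by multiplicativity on coprime indices, and by $T_qT_{q^i}=T_{q^{i+1}}+qT_{q^{i-1}}$. With $\sigma$ the sum of divisors function, $T_r\mapsto\sigma(r)$ is a ring homomorphism.

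For an odd prime $q$, the elements $T_{q^{2i}}$ with $i\geq0$ form a basis of $\Z[T_q^2]$. Define linear forms on this ring by
\begin{equation}\label{eq:local}
L_q^{\pm}(T_{q^{2i}})=1+(q\mp1)\frac{q^i-1}{q-1},\qquad L_q^0(T_{q^{2i}})=2\sigma(q^i)-1.
\end{equation}
Each takes the value $1$ at $1$. Put $S_0=2$ and $S_i=T_{q^{2i}}-qT_{q^{2i-2}}$ for $i\geq1$. If $T_q=\alpha+\beta$ with $\alpha\beta=q$, then $S_i=\alpha^{2i}+\beta^{2i}$.

\begin{lemma}\label{lem:local}
{\rm (a)} Let $L$ be $L_q^+$, $L_q^-$ or $L_q^0$, and put $x=T_{q^2}-L(T_{q^2})$. Then $L(x)=0$, and $L(x^2)$ equals $2q^2$, $2(q^2-1)$ or $q(q-1)$, respectively.

{\rm (b)} For $a\geq1$ and $b\geq0$, we have $L_q^+(S_aS_b)=2q^{2a}$ if $a=b$, and $L_q^+(S_aS_b)=0$ otherwise.

{\rm (c)} If $q\neq3$, then $L_q^-((S_a-S_{a'})y)\equiv0\pmod3$ for all $a,a'\geq0$ and all $y\in\Z[T_q^2]$.
\end{lemma}

\begin{proof}
In the three cases, $(L(T_{q^2}),L(T_{q^4}))$ equals
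\[
(q,\,q^2),\qquad(q+2,\,q^2+2q+2),\qquad(2q+1,\,2q^2+2q+1).
\]
Part (a) now follows from $T_{q^2}^2=T_{q^4}+qT_{q^2}+q^2$.

By \eqref{eq:local}, we have $L_q^+(S_i)=0$ for $i\geq1$ and $L_q^-(S_i)=2$ for $i\geq0$. Also $S_aS_b=S_{a+b}+q^{2b}S_{a-b}$ for $a\geq b$. This gives (b). It also gives $L_q^-(S_aS_b)=2+2q^{2\min(a,b)}\equiv1\pmod3$ for all $a,b\geq0$. Since the $S_b$ span $\F_3[T_q^2]$, we obtain (c).
\end{proof}

\subsection{Traces over $\Q$}

Let $H$ denote the Hurwitz class number. For squarefree $D>3$, the ratio $H(4D)/h(-D)$ is $1$, $2$ or $4$. With $\chi(q)=\bigl(\frac{-D}{q}\bigr)$, the class number formula for orders gives, for odd $m$,
\begin{equation}\label{eq:orders}
H(4Dm^2)=H(4D)\prod_{q^i\|m}\Bigl(1+(q-\chi(q))\frac{q^i-1}{q-1}\Bigr).
\end{equation}

We need two cases of the Eichler--Selberg trace formula. If $N$ is squarefree, $(r,N)=1$ and $4r<N$, then by Skoruppa--Zagier \cite{SZ} (see also \cite{Zu}),
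\begin{equation}\label{eq:twisted}
\sigma(r)-\Tr\bigl(T_rW_N\mid S_2^{\rm new}(N)\bigr)=\tfrac12H(4rN).
\end{equation}
If $N>4r$ is prime, then by Eichler's formula (see \cite[\S1]{Gr}),
\begin{multline}\label{eq:untwisted}
\sigma(r)+\Tr\bigl(T_r\mid S_2(N)\bigr)\\
=\frac{N-1}{12}\mathbf 1_{\square}(r)+\frac12\sum_{t^2<4r}H(4r-t^2)\Bigl(1-\Bigl(\frac{t^2-4r}{N}\Bigr)\Bigr),
\end{multline}
where $\mathbf 1_\square$ is the indicator function of the squares.

\subsection{Traces over totally real fields}\label{sec:hilbert}

Let $F/\Q$ be a Galois extension, of degree $d$ a power of $3$, in which $3$ and $5$ split completely. It is totally real. Let $N$ be a squarefree multiple of $6$ which is prime to $5\Disc(F)$.

Let $B_0/\Q$ be the quaternion algebra ramified at $3$ and $\infty$, and let $\mathcal O_0\subset B_0$ be an Eichler order of reduced discriminant $N$. Put $B=B_0\otimes F$ and $\mathcal O=\mathcal O_0\otimes\mathcal O_F$. Let $G$ be the algebraic group $B^\times/F^\times$, let $\A$ be the ring of finite adeles of $F$, and let $U\subset G(\A)$ be the image of $\widehat{\mathcal O}^\times$. The set $Y=G(F)\backslash G(\A)/U$ is finite, and the Hecke operators $T_\q$ for $\q\nmid N$ act on functions on $Y$.

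Let $w\in G(\A)$ be trivial away from $N$, and be given at each $\p\mid N$ by a generator of the Jacobson radical of $\mathcal O_\p$. It normalizes $U$ and induces an involution $W$ commuting with the $T_\q$. Let $\mathcal V$ be the finite set of totally positive classes $\nu\in F^\times/F^{\times2}$ having odd valuation exactly at the primes dividing $N$.

\begin{proposition}\label{prop:hilbert}
There are $3$-integral rational numbers $c_\nu$, for $\nu\in\mathcal V$, with the following properties.

{\rm (a)} Let $y=\prod_{\q\mid5}y_\q$ with $y_\q\in\Z[T_\q^2]$, and let $E$ be the total degree of $y$ in the $T_\q$. If $4^d5^E<N^d$, then
\[
\Tr(Wy)=\sum_{\nu\in\mathcal V}c_\nu\prod_{\q\mid5}L_5^{\pm}(y_\q),
\]
where the sign at $\q$ is $+$ exactly when $-\nu$ is a square in $F_\q$.

{\rm (b)} The function $\nu\mapsto c_\nu$ is invariant under $\Gal(F/\Q)$.

{\rm (c)} Let $M=F(\sqrt{-N})$. If the cokernel of $\Cl(F)\to\Cl(M)$ has order prime to $3$, then $c_N$ is a $3$-adic unit.
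\end{proposition}

\begin{proof}
Give $U$ volume $1$. The trace formula for the compact quotient $G(F)\backslash G(\A)$ expresses $\Tr(Wy)$ as a sum over conjugacy classes $\gamma$ in $G(F)$ of a volume times a product of local orbital integrals.

Suppose that $\gamma$ contributes, lift it to $x\in B^\times$, and put $\tau=\mathrm{Trd}(x)^2/\mathrm{Nrd}(x)$. At each real place, $0\leq\tau\leq4$. At $\p\mid N$, a generator of the radical has reduced trace in $\p$ and reduced norm of valuation one, so $v_\p(\tau)\geq1$. At $\q\mid5$ we have $v_\q(\tau)\geq-\deg y_\q$, and $\tau$ is integral elsewhere. If $\tau\neq0$, taking norms gives $N^d5^{-E}\leq4^d$, contrary to our assumption.

Hence $x^2=-\nu$, where $\nu=\mathrm{Nrd}(x)$. The class of $\nu$ lies in $\mathcal V$, because each $y_\q$ is an even polynomial. By the Skolem--Noether theorem, this class determines the conjugacy class of $\gamma$. The centralizer of $\gamma$ contains the torus $Z=F(x)^\times/F^\times$ with index $2$. Define $c_\nu$ to be the contribution of this conjugacy class to $\Tr(W)$. Since $B$, $U$ and the coset $wU$ are defined over $\Q$, part (b) follows.

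Let $\q\mid5$, and let $\gamma$ act on the tree of $\PGL_2(F_\q)$. The residue characteristic is odd, so its fixed set is a line if $-\nu$ is a square in $F_\q$, and a single vertex otherwise. It moves a vertex at distance $i$ from this set a distance $2i$. So the orbital integral of $T_{\q^{2i}}$ counts, modulo $Z(F_\q)$, the vertices within distance $i$ of the fixed set. Its ratio to the value at $i=0$ is the number $L_5^\pm(T_{5^{2i}})$ of \eqref{eq:local}. This proves (a).

Let $g$ run over representatives of $Y$, and put $\Gamma_g=G(F)\cap gUg^{-1}$. Then
\[
c_\nu=\sum_g\frac{\#\{\gamma\in G(F)\cap gwUg^{-1}\text{ of class }\nu\}}{\#\Gamma_g}.
\]
Grouping the $\gamma$ into $\Gamma_g$-conjugacy classes expresses $c_\nu$ as a sum of reciprocals of orders of centralizers. An element of order $3$ centralizing $\gamma$ lies in $Z(F)$, which is isomorphic to the norm one subgroup of $F(x)^\times$. It would force $F(x)=F(\sqrt{-3})$. This is impossible, as $\nu$ has odd valuation above $2$. So $c_\nu$ is $3$-integral.

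Finally take $\nu=N$. Let $V\subset Z(\A)$ be the image of $\widehat{\mathcal O}_M^\times$, and give it volume $1$. We claim that at every prime $\p$, the cosets $gU_\p$ with $g^{-1}\gamma g\in w_\p U_\p$ form a single $Z(F_\p)$-orbit with stabilizer $V_\p$. For $\p\nmid N$, which is odd, they are the vertices of the fixed line or the fixed vertex. For $\p\mid N/3$, they are the two orientations of the unique edge reversed by $\gamma$. For $\p\mid3$, they are the two elements of $G(F_\p)/U_\p$. In the last two cases $Z(F_\p)/V_\p$ has order $2$, and is generated by $\gamma$, which interchanges the two cosets. The claim follows, so all the local orbital integrals equal $1$. Therefore
\[
c_N=\tfrac12\vol\bigl(Z(F)\backslash Z(\A)\bigr)=\frac{\#\,\mathrm{coker}(\Cl(F)\to\Cl(M))}{2\,\#(Z(F)\cap V)}.
\]
The denominator is prime to $3$, since $Z(F)$ has no element of order $3$. This proves (c).
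\end{proof}

\section{Comparing the number of representations to the rank of a trace form}

\subsection{Ranks of trace forms}

We fix a prime of $\bar\Q$ above $\ell$, and use it to reduce Hecke eigenvalues.

\begin{lemma}\label{lem:rank}
Let $A'\subset A$ be commutative rings, and let $\Lambda=\sum_\phi c_\phi\phi$ be a finite linear combination of ring homomorphisms $\phi:A\to\bar\F_\ell$. Let $y\in A$ and $x_i,x'_j\in A'$. Then the rank of the matrix $(\Lambda(yx_ix'_j))$ is at most the number of distinct restrictions $\phi|_{A'}$ with $\phi(y)\neq0$.
\end{lemma}

\begin{proof}
The matrix is $\sum_\phi c_\phi\phi(y)\,(\phi(x_i)\phi(x'_j))$. The terms with a given restriction to $A'$ add up to a matrix of rank at most one.
\end{proof}

\begin{lemma}\label{lem:diagonal}
Let $\ell$ be odd, let $D>3$ be squarefree with $\ell\nmid h(-D)$, and let $n\mid D$. Let $\mathcal Q$ be a finite set of primes $q\nmid2\ell D/n$, each satisfying $\chi(q)=1$ or $q^2\not\equiv1\pmod\ell$. Let $\Lambda:\T\to\bar\F_\ell$ be additive, and suppose that for some $c\neq0$,
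\[
\Lambda(T_{nm^2})=c\,H(4Dm^2)
\]
whenever $m$ is a product of at most two primes of $\mathcal Q$, not necessarily distinct. Then there are $x_q\in\Z[T_q]$ such that the matrix $(\Lambda(T_nx_qx_{q'}))_{q,q'\in\mathcal Q}$ is invertible.
\end{lemma}

\begin{proof}
Let $L_q$ be $L_q^+$, $L_q^-$ or $L_q^0$ according as $\chi(q)$ is $1$, $-1$ or $0$. The last case occurs exactly when $q\mid n$. In that case we use $T_qT_{q^{2i}}=T_{q^{2i+1}}+qT_{q^{2i-1}}$ and $\sigma(q^i)+q\sigma(q^{i-1})=2\sigma(q^i)-1$. Then \eqref{eq:orders} gives
\[
\Lambda(T_nT_{m^2})=c\,H(4D)\prod_{q^i\|m}L_q(T_{q^{2i}})
\]
for all $m$ as in the statement. Take $x_q=T_{q^2}-L_q(T_{q^2})$. By Lemma \ref{lem:local}(a), the matrix is diagonal, with nonzero diagonal entries $c\,H(4D)L_q(x_q^2)$.
\end{proof}

\subsection{Class numbers prime to $\ell$}

We use two known results.
\begin{itemize}
\item[(KO)] (Kohnen--Ono \cite{KO}.) Let $\ell\geq5$. For infinitely many primes $P$, there is a squarefree positive integer $k<P$ with $\ell\nmid h(-Pk)$.
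\item[(DH)] (Davenport--Heilbronn \cite{DH}; for the local conditions, Bhargava--Varma \cite{BV}.) Among imaginary quadratic fields with prescribed completions at finitely many primes, ordered by discriminant, the average size of the $3$-torsion in the class group is $2$. Hence those with class number prime to $3$ have lower density at least $1/2$.
\end{itemize}

\begin{lemma}\label{lem:minus}
Let $F$, $N$ and $M$ be as in \S\ref{sec:hilbert}. Suppose that $3\nmid h(-N)$, and that every prime ramified in $F$ is $1$ mod $3$ and inert in $M_0=\Q(\sqrt{-N})$. Then the cokernel of $\Cl(F)\to\Cl(M)$ has order prime to $3$.
\end{lemma}

\begin{proof}
The $3$-part of the cokernel is the minus part, for complex conjugation, of the $3$-class group of $M$. Suppose that it is nonzero. Since $\Delta=\Gal(M/M_0)$ is a $3$-group, there is a nonzero $\Delta$-invariant unramified character $\psi\in H^1(M,\F_3)^-$. Complex conjugation commutes with $\Delta$, so $H^2(\Delta,\F_3)^-=0$. By inflation and restriction, $\psi$ extends to some $\psi_0\in H^1(M_0,\F_3)^-$.

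The character $\psi_0$ can ramify only above a prime $p$ which ramifies in $F$. There it gives a homomorphism $\F_{p^2}^\times\to\F_3$ with $\psi_0(x^p)=-\psi_0(x)$. As $3\nmid p+1$, this homomorphism vanishes. So $\psi_0$ is unramified, contradicting $3\nmid h(-N)$.
\end{proof}

\subsection{Representations over totally real fields}

Keep the notation of \S\ref{sec:hilbert}, and let $\omega$ be the mod $3$ cyclotomic character. The functions on $Y$ have a basis of simultaneous eigenfunctions for $W$ and the $T_\q$. Each has an associated semisimple representation $\bar\rho:G_F\to\GL_2(\bar\F_3)$ of determinant $\omega$, with the following properties.
\begin{itemize}
\item[(G1)] At $\q\nmid N$ it is unramified, and the trace of Frobenius is the reduction $a_\q$ of the eigenvalue of $T_\q$.
\item[(G2)] At $\p\mid N/3$, inertia acts unipotently.
\item[(G3)] At $\p\mid3$, it is an unramified twist of $\left(\begin{smallmatrix}\omega&*\\0&1\end{smallmatrix}\right)$.
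\end{itemize}
Indeed, an eigenfunction factoring through the reduced norm gives $\eta\oplus\eta\omega$, where $\eta^2=1$ and $\eta$ is unramified at all finite places. By Jacquet--Langlands, the others come from Hilbert newforms of parallel weight $2$, trivial character and level dividing $N$, which above $3$ are unramified twists of the Steinberg representation. For these, (G1) and (G2) are due to Carayol \cite{Ca}, and (G3) to Wiles \cite{Wi}.

By Dickson's classification, $\bar\rho$ is reducible, or dihedral with image of order prime to $3$, or has projective image $A_4$, $S_4$, $A_5$, $\PSL_2(\F_{3^f})$ or $\PGL_2(\F_{3^f})$. The point of the next bound is that it does not involve $N$.

\begin{lemma}\label{lem:solvable}
If $F$ has root discriminant at most $A$, then at most $C^d$ of these representations are reducible or dihedral, where $C=4(4A)^6$.
\end{lemma}

\begin{proof}
In a number field $k$ of degree $s$, every ideal class contains an integral ideal of norm at most $|\Disc(k)|^{1/2}$. Hence $h(k)\leq\zeta_k(2)|\Disc(k)|\leq2^s|\Disc(k)|$.

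A reducible or dihedral $\bar\rho$ has image of order prime to $3$. By (G1)--(G3), it is therefore everywhere unramified over $F'=F(\mu_3)$, a field of root discriminant at most $2A$. It has the form $\psi\oplus\psi^{-1}\omega$ or $\mathrm{Ind}\,\psi$, where $\psi$ is a character of $G_k$ and $[k:F]\leq2$. Here $kF'/F'$ is unramified, and $\psi$ is unramified over $kF'$. So there are at most $2h(F')\leq2(4A)^{2d}$ choices for $k$, and then at most $2h(kF')\leq2(4A)^{4d}$ choices for $\psi$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{th:power}]
Let $\ell$ be odd, and suppose that $\ell\nmid h(-nN)$. Let $\Lambda(T_r)$ be the reduction of the left side of \eqref{eq:twisted}, for all $r$ prime to $N$. Each newform is an eigenvector of $W_N$. So $\Lambda$ is a linear combination of $\sigma$ and the mod $\ell$ eigensystems of the newforms. We extend these to $\T$ by sending $T_q$ to $0$ for $q\mid N$. On the subring generated by the $T_q$ with $q\nmid\ell N$, they have at most $R_\ell(N)+1$ distinct restrictions.

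Let $\mathcal Q$ be the set of primes $q\nmid2\ell N$ with $4nq^4<N$ which satisfy $\bigl(\frac{-nN}{q}\bigr)=1$ or $q^2\not\equiv1\pmod\ell$. By \eqref{eq:twisted}, Lemma \ref{lem:diagonal} applies with $D=nN$. Lemma \ref{lem:rank} then gives
\[
R_\ell(N)\geq\#\mathcal Q-1.
\]
For $\ell\geq5$, a positive proportion of primes satisfy $q^2\not\equiv1\pmod\ell$, and only $O(\log N)$ primes divide $N$. The bound in (a) follows from the prime number theorem in progressions. The last assertion of (a) follows from (KO), taking $N=Pk$ and $n=1$.

For (b), take $n=1$ and $Q=(X/8)^{1/4}$. By periodicity of the Legendre symbols,
\[
\sum_{N\leq X}\Bigl(\sum_{3<q\leq Q}\Bigl(\frac{-N}{q}\Bigr)\Bigr)^2\leq X\pi(Q)+Q^2\pi(Q)^2=o(X\pi(Q)^2).
\]
So $\#\mathcal Q\geq\pi(Q)/3$ for all but $o(X)$ squarefree $N\in(X/2,X]$. Applying (DH) to each class of $N$ mod $4$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:density}]
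Let $\Omega=\Hom(\Q^\times,\{\pm1\})$, a compact group with Haar probability measure $\mu$. Fix $v\in\F_\ell$. For $\varepsilon\in\Omega$, define an additive map $\Lambda_\varepsilon:\T\to\F_\ell$ by
\[
\Lambda_\varepsilon(T_r)=\frac{v-1}{12}\mathbf 1_\square(r)+\frac12\sum_{t^2<4r}H(4r-t^2)\bigl(1-\varepsilon(t^2-4r)\bigr).
\]
Let $\T'\subset\T$ be generated by the $T_q$ with $q\neq\ell$. Let $\mathcal Z$ be the set of $\varepsilon$ such that every finite matrix $(\Lambda_\varepsilon(yx_ix_j))$, with $y\in\T$ and $x_i\in\T'$, has rank at most $R$. This is a countable family of conditions, each depending on finitely many values of $\varepsilon$.

It suffices to prove that $\mu(\mathcal Z)=0$. Indeed, finitely many of the conditions then cut out a set of arbitrarily small measure. By \eqref{eq:untwisted} and Lemma \ref{lem:rank}, the symbol $\bigl(\frac{\cdot}{N}\bigr)$ satisfies those conditions for all large primes $N\equiv v\pmod\ell$ with $R_\ell(N)<R$. By Dirichlet's theorem, these symbols are equidistributed on each finite set of coordinates of $\Omega$ as $N$ runs over all primes. We then sum over $v$.

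Suppose that $\mu(\mathcal Z)>0$. For a set $I$ of primes, put $\eta_I(x)=\prod_{P\in I}(-1)^{v_P(x)}$. As $\min I\to\infty$, the element $\eta_I$ tends to the identity of $\Omega$, so $\mu(\mathcal Z\smallsetminus\eta_I\mathcal Z)\to0$. Hence there is a $P_0$ with the following property: for any set $\Pi$ of one or two primes greater than $P_0$, some $\varepsilon$ satisfies $\eta_I\varepsilon\in\mathcal Z$ for all $I\subset\Pi$. For such an $\varepsilon$, put
\[
\Lambda=\sum_{I\subset\Pi}(-1)^{\#I}\Lambda_{\eta_I\varepsilon}.
\]
Then every matrix $(\Lambda(yx_ix_j))$ as above has rank at most $4R$, and
\begin{equation}\label{eq:difference}
\Lambda(T_r)=-2^{\#\Pi-1}\sum_tH(4r-t^2)\,\varepsilon(t^2-4r).
\end{equation}
Here $t$ runs over the integers with $t^2<4r$ such that $v_P(4r-t^2)$ is odd for every $P\in\Pi$.

Fix a set $\mathcal Q$ of $4R+1$ odd primes $q\not\equiv0,\pm1\pmod\ell$, and let $Q$ be the largest. By (KO), choose $D=Pk$ with $P$ very large, $k<P$ squarefree and $\ell\nmid h(-D)$. If $k<P/(4Q^4)$, take $\Pi=\{P\}$. Otherwise $k$ is a very large squarefree integer, so it has a prime factor $P'>\max(P_0,2Q^2)$, and we take $\Pi=\{P,P'\}$. In both cases the product $D'$ of the primes in $\Pi$ divides $D$, and satisfies $D'^2>4DQ^4$.

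Take $r=Dm^2$ with $m\leq Q^2$. Every $t$ in \eqref{eq:difference} is divisible by $D'$ and satisfies $t^2<D'^2$. So only $t=0$ occurs, and
\[
\Lambda(T_{Dm^2})=-2^{\#\Pi-1}\varepsilon(-D)\,H(4Dm^2).
\]
Lemma \ref{lem:diagonal}, with $n=D$, now gives a matrix of rank $4R+1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tower}]
We first choose the tower. Let $\Sigma$ be a set of $16$ primes which are $1$ mod $3$, and let $A$ be their product. The Galois group of the maximal pro-$3$ extension of $\Q$ unramified outside $\Sigma$ has a presentation with $16$ relations and $16$ generators $\tau_p$, where $\tau_p$ generates an inertia group at $p$ \cite[\S11]{Ko}. Take its quotient by the $\tau_p^3$ and by the Frobenius elements at $3$ and $5$. A minimal presentation of the quotient has $s\geq14$ generators and at most $s+18\leq s^2/4$ relations. So it is infinite, by the Golod--Shafarevich inequality.

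Let $F$ run through a tower of finite Galois subextensions. In each of them $3$ and $5$ split completely, the ramification indices divide $3$, and the root discriminant is at most $A$.

Next we choose the level. Let $C$ be as in Lemma \ref{lem:solvable}, and put $j=2C$. By (DH), there is a squarefree multiple $N$ of $6$ with
\[
N>4\cdot5^{4j+2},\qquad3\nmid h(-N),
\]
such that $5$ splits and every $p\in\Sigma$ is inert in $\Q(\sqrt{-N})$.

Let $c^*$ be the sum of the $c_\nu$ over those $\nu\in\mathcal V$ for which $-\nu$ is a square at every $\q\mid5$. The $3$-group $\Gal(F/\Q)$ permutes these $\nu$. A fixed class equals its $d$-th power, and hence its norm, so it is rational. All ramification indices of $F/\Q$ are odd, so this class must be that of $N$. By Proposition \ref{prop:hilbert}(b),(c) and Lemma \ref{lem:minus},
\begin{equation}\label{eq:cstar}
c^*\equiv c_N\not\equiv0\pmod3.
\end{equation}

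Given $f_0\geq1$, put $e=3^{2\cdot f_0!}$. Write $S_{i,\q}$ for the polynomial $S_i$ in $T_\q$. Fix one prime $\q_0\mid5$, and set
\[
y=(T_{\q_0}^{2e}-T_{\q_0}^2)(S_{e,\q_0}-S_{e+1,\q_0}).
\]
For tuples $a,b\in\{1,\dots,j\}^{d-1}$, indexed by the remaining primes above $5$, set
\[
x_a=\prod_{\q\neq\q_0}(S_{a(\q),\q}-S_{j+1,\q}),\qquad x'_b=\prod_{\q\neq\q_0}S_{b(\q),\q}.
\]
The total degree of $yx_ax'_b$ is at most $4e+2+(d-1)(4j+2)$. By our choice of $N$, Proposition \ref{prop:hilbert}(a) applies to it once $d$ is large.

By Lemma \ref{lem:local}(c), every $\nu$ with a minus sign at some $\q\mid5$ contributes zero mod $3$. The first factor of $y$ is $S_{e,\q_0}$ plus a combination of lower $S_{i,\q_0}$. So Lemma \ref{lem:local}(b) gives
\[
\Tr(Wyx_ax'_b)\equiv
\begin{cases}2^dc^*&\text{if }a=b,\\0&\text{if }a\neq b\end{cases}\pmod3.
\]
By \eqref{eq:cstar} and Lemma \ref{lem:rank}, there are at least $j^{d-1}$ distinct representations $\bar\rho$ whose eigensystems do not vanish at $y$. Each of them has $a_{\q_0}^2\notin\F_e$. By Lemma \ref{lem:solvable}, the number of these which are neither reducible nor dihedral is at least $(2C)^{d-1}-C^d$. This exceeds $2^d$ for large $d$.

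The invariant $\mathrm{tr}^2/\det$ takes values in $\F_{3^f}$ on $\PGL_2(\F_{3^f})$, and in $\F_9$ on elements of projective order at most $5$. At the Frobenius element of $\q_0$, it equals $a_{\q_0}^2/5\notin\F_e$. This excludes $A_4$, $S_4$, $A_5$ and all $f\leq f_0$, and proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ur}]
With $N$ and $A$ as in the previous proof, let
\[
K=\Q\bigl(\mu_3,\ \sqrt[3]{p}\ :\ p\mid NA\bigr).
\]
This is a totally complex solvable Galois extension of $\Q$, independent of $F$ and $f_0$. By Abhyankar's lemma, $FK/K$ is unramified for every $F$ in the tower.

Let $\bar\rho$ be one of the representations constructed above. We check that it is unramified over $FK$. Away from $N$, this is (G1). At $\p\mid N/3$, the image of inertia is unipotent and tame, so it has order dividing $3$, and Abhyankar's lemma applies again. At $\p\mid3$ we have $F_\p=\Q_3$, so the extension class in (G3) lies in
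\[
H^1(\Q_3,\mu_3)\otimes\bar\F_3=(\Q_3^\times/\Q_3^{\times3})\otimes\bar\F_3.
\]
This space is spanned by $2$ and $3$, which are cubes in $K$. Since $K$ also contains $\mu_3$, the restriction of $\bar\rho$ to $G_{FK}$ is unramified above $3$.

The extension $FK/F$ is Galois and solvable, so the projective image of $G_{FK}$ still contains the simple group $\PSL_2(\F_{3^f})$, with index at most $2$. It is a quotient of $\Gal(K^{\rm ur}/FK)$, which is an open normal subgroup of $\Gal(K^{\rm ur}/K)$. As $f>f_0$ and $f_0$ is arbitrary, the corollary follows.
\end{proof}

\end{document}
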